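# Posterior consistency from prior mass alone for stationary Gaussian time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbf X$ be a centred stationary Gaussian process whose spectral density $f_0$ has an integrable logarithm. This allows long memory, poles and zeros at any frequencies, and no smoothness at all. We prove that Schwartz's Kullback–Leibler condition on the prior, by itself, makes the exact-likelihood posterior consistent for the covariance matrix of the whole sample, in an average Hellinger sense. No entropy, sieve or support condition is needed. The result comes with a nonasymptotic bound, valid for every prior, which is optimal up to a logarithmic factor. Its proof rests on a test of $f_0$ with exponentially small errors against all distant stationary Gaussian alternatives at once. Consistency for the spectral density itself follows under a tail condition on the prior. We also prove a theorem on rates for unbounded spectral densities. It shows that a single ARMA prior adapts to any Hölder smoothness and to poles and zeros whose number and location are unknown.

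## 1. Introduction

Let $\mathbf X=\{X_t\}$ be a centred stationary Gaussian process with spectral density $f$, so that $EX_tX_{t+j}=\int e^{ij\lambda}f(\lambda)$. Integrals of functions of $\lambda$ are over the circle, with respect to $d\lambda/2\pi$. The process has long memory when $f$ has a pole, typically $f(\lambda)\sim C|\lambda|^{-2d}$ with $0<d<1/2$. It is *regular* when $\log f$ is integrable.

For independent observations, Bayesian consistency is well understood. If the prior charges every Kullback–Leibler neighbourhood of the truth, the posterior is weakly consistent (Schwartz, 1965). Hellinger consistency can fail under this condition (Barron, Schervish and Wasserman, 1999). It is obtained, with rates, by also controlling the entropy of the prior (Ghosal, Ghosh and van der Vaart, 2000).

Work on spectral densities has followed the same pattern. Choudhuri, Ghosal and Roy (2004), Ghosal and van der Vaart (2007) and Tang et al. (2021) use Whittle's likelihood for short memory series. The general theory of Shalizi (2009) for dependent data requires sieves on which the likelihood converges uniformly. For long memory and the exact likelihood, the general results are those of Rousseau and Liseo (2007), developed in Rousseau, Chopin and Liseo (2012). There the truth and the prior live on densities $|\lambda|^{-2d}\tilde f(\lambda)$, with $\tilde f$ in a fixed Hölder class bounded away from zero, and the prior must also admit suitable nets. Their fractional exponential (FEXP) priors are truncated to a Sobolev ball of order greater than $1/2$. Kruijer and Rousseau (2013) keep such a truncation, and regard it as needed even for consistency.

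This paper determines what the prior mass condition gives on its own. The answer is the reverse of the independent case.

- Strong consistency holds. For every regular $f_0$ and every prior satisfying the condition, the posterior recovers the $n\times n$ covariance matrix of the sample in average Hellinger distance (Theorem 2.1).
- Weak consistency, meaning convergence of the autocovariances, can fail (Example 2.4).
- Prior mass $e^{-n\varepsilon_n^2}$ yields a squared error of order $\varepsilon_n$, up to a logarithm, on any fixed proportion of the sample. This order cannot be improved (Proposition 2.3).

The last point parallels the detection of a signal in $n$ Gaussian coordinates (Ingster and Suslina, 2003). The difficulty here is that the alternatives have no common eigenbasis and may have arbitrarily large variance. We remove the large part of an alternative by a prediction filter, which is used only in the proof. We then use that $L^1$ functionals of a tapered Fourier transform concentrate under a bound on the variance alone. The passage from tests to posteriors is that of Schwartz. Comparing Toeplitz matrices up to errors of small rank and small norm is classical (Tyrtyshnikov, 1996).

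Section 2 contains the consistency results and their application to FEXP priors. Section 3 deals with rates, in general and for an ARMA prior. Section 4 is a discussion. The lemmas and the proof of the main result are in the appendices.

## 2. Consistency results

Let $\mathcal F$ be the set of even, nonnegative, integrable functions that are not almost everywhere zero. Let $\mathcal F_+$ be the subset on which $\log f$ is integrable. We observe $\underline X_n=(X_1,\dots,X_n)$. Its law $P_f$ has Toeplitz covariance matrix $T_n(f)$ and density $\varphi_f$. The subscript $0$ refers to the true density $f_0$. A prior $\pi$ on $\mathcal F$ has marginal density $\varphi_\pi=\int\varphi_f\,d\pi(f)$ and posterior $P^\pi[\,\cdot\mid\underline X_n]$.

For $f,g\in\mathcal F$, let $\mu_1,\dots,\mu_n$ be the eigenvalues of $T_n(g)^{-1}T_n(f)$. Put $q(\mu)=\{(\mu-1)/(\mu+1)\}^2$ and
$$
\Delta_n(f,g)=\frac1n\sum_{i=1}^nq(\mu_i),\qquad \Delta(f,g)=\int\Big(\frac{f-g}{f+g}\Big)^2 .
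$$
In suitable linear coordinates $P_f$ and $P_g$ are both product measures. The squared Hellinger distance between their $i$th factors is $1-\{1-q(\mu_i)\}^{1/4}$, which lies between $q(\mu_i)/4$ and $q(\mu_i)$. Thus $\Delta_n$ is equivalent to the average squared Hellinger distance. It is a bounded version of the divergence $h_n$ of Rousseau and Liseo (2007). On $\mathcal F_+$, $\sqrt\Delta$ is a metric for convergence in measure of $\log f$.

Prior mass enters through $R_n=E_0\log(\varphi_0/\varphi_\pi)$. Write
$$
KL_n(f_0;f)=\frac1nE_0\log\frac{\varphi_0}{\varphi_f},\qquad KL_\infty(f_0;f)=\frac12\int\Big(\frac{f_0}f-1-\log\frac{f_0}f\Big).
$$
By Jensen's inequality (Barron, 1998), for every set $\mathcal B$,
$$
R_n\le-\log\pi(\mathcal B)+n\sup_{f\in\mathcal B}KL_n(f_0;f).\tag{2.1}
$$
In particular $R_n=o(n)$ under Schwartz's condition, that is, when $\pi\{f:\limsup_n KL_n(f_0;f)<\varepsilon\}>0$ for all $\varepsilon>0$.

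Finally, let $\sigma_k^2(f)$ be the error variance of linear prediction from $k$ past values. Then $\det T_n(f)=\prod_{k<n}\sigma_k^2(f)$. For $f\in\mathcal F_+$, Szegő's theorem says that $e_k(f)=\log\sigma_k^2(f)-\int\log f$ decreases to zero. Set
$$
I_n(f)=\log\det T_n(f)-n\int\log f=\sum_{k<n}e_k(f),
$$
and $I_n(f)=\infty$ outside $\mathcal F_+$. For every regular $f$, the ratio $I_n(f)/n$ decreases to zero.

### 2.1. The main result

**Theorem 2.1.** *Let $f_0\in\mathcal F_+$ and let $\pi$ be any prior on $\mathcal F$.*

*(i) For each $\tau\in(0,1)$ there is a constant $C_\tau$, depending on $\tau$ only, such that for all $n$*
$$
E_0E^\pi\big[\Delta_{\lceil\tau n\rceil}(f,f_0)\mid\underline X_n\big]\le C_\tau\sqrt{r_n}\,\log^2(e/r_n),\qquad r_n=1\wedge\frac{1+R_n+I_n(f_0)}n .
$$

*(ii) If $R_n=o(n)$, then $E_0E^\pi[\Delta_n(f,f_0)\mid\underline X_n]\to0$.*

*(iii) Suppose that*
$$
\pi\{f:\ f_0/f\text{ is bounded},\ KL_\infty(f_0;f)<\varepsilon\}>0\quad\text{for all }\varepsilon>0.\tag{2.2}
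$$
*Then for each $\varepsilon>0$ there is $c>0$ such that, almost surely, $P^\pi[\Delta_n(f,f_0)>\varepsilon\mid\underline X_n]\le e^{-cn}$ for all large $n$.*

*Proof.* See Appendix C. ∎

In (i) and (ii) the prior may depend on $n$. Suppose $f_0$ is comparable to a finite product $\prod_i\big||\lambda|-\omega_i\big|^{-2d_i}$, with distinct $\omega_i$ and $0\le d_i<1/2$. Then Lemma 2(b) shows that (ii) applies as soon as $\pi\{KL_\infty(f_0;f)<\varepsilon\}>0$ for all $\varepsilon>0$.

The theorem comes from the following test, whose alternative is not restricted to a sieve.

**Theorem 2.2.** *Let $f_0\in\mathcal F_+$, $\tau\in(0,1)$ and $\{1+I_n(f_0)\}/n\le\kappa\le1$. There is a set $A\subset\mathbb R^n$ with $P_0(A^c)\le2e^{-\kappa n}$ such that*
$$
P_f(A)\le e^{-\kappa n}\quad\text{for every }f\in\mathcal F\text{ with }\ \Delta_{\lceil\tau n\rceil}(f,f_0)>C_\tau\sqrt\kappa\,\log^2(e/\kappa).
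$$

*Proof.* See Appendix B. ∎

The square root in these bounds is the right order.

**Proposition 2.3.** *Let $f_0=1$, let $n$ be odd and large, and let $n^{-1/4}\le\delta\le1/10$. There is a prior with $r_n\le C\delta^4$ and $E_0E^\pi[\Delta_{\lceil\tau n\rceil}(f,f_0)\mid\underline X_n]\ge c_\tau\delta^2$.*

*Proof.* For signs $s_j$, $1\le j\le(n-1)/2$, take the circulant matrix with eigenvalue $1$ at frequency zero and $1+\delta s_j$ at $\pm2\pi j/n$. It is Toeplitz and positive definite, so it equals $T_n(f)$ for an autoregressive density $f$. Let the signs be independent and uniform.

Under $P_0$ the periodogram ordinates $y_j$ are independent standard exponential variables. The likelihood ratio is $\prod_jL_{s_j}(y_j)$, where $L_\pm(y)=(1\pm\delta)^{-1}e^{\pm\delta y/(1\pm\delta)}$. Put $M=(L_++L_-)/2$. The terms of first order in $\delta$ cancel, and $EM=1$, so
$$
-E\log M\le E\{(M-1)^2/M\}\le C\delta^4 .
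$$
Hence $R_n\le Cn\delta^4$.

Now draw the data from $P_0$ and the signs from the posterior. The signs are then i.i.d., with variance bounded below. The covariance at lag $0<k<n$ is $(2\delta/n)\sum_js_j\cos(2\pi jk/n)$, and so has second moment at least $c\delta^2/n$. With $\ell=\lceil\tau n\rceil$, the eigenvalues of $T_\ell(f)$ lie in $[1-\delta,1+\delta]$. Therefore $\Delta_\ell(f,1)\ge c\,\ell^{-1}\operatorname{tr}\{(T_\ell(f)-\mathbf{id})^2\}$, and taking expectations gives the claim. ∎

Stationarity is essential in Theorem 2.1. Take $n$ even and a uniformly rotated covariance matrix with half its eigenvalues equal to $1/2$ and half equal to $3/2$. The marginal law of the data is a mixture of the laws $N(0,c\,\mathbf{id})$, with $c-1/2$ distributed as $\mathrm{Beta}(n/4,n/4)$. So $R_n=O(1)$ under white noise, by (2.1). Yet every matrix in the support of this prior is far from the identity.

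### 2.2. Consistency for the spectral density and the memory parameter

The law of $\underline X_n$ depends on $n$ Fourier coefficients of $f$ only. A statement about $f$ itself therefore needs a further condition.

**Example 2.4.** Let $f_0=1$. Put half of the prior on constants $c\in[1/2,2]$, charging every neighbourhood of $1$, but with $\pi(|c-1|\le t)\le e^{-1/t}$ for small $t$. Put the other half on
$$
f_j(\lambda)=1+\cos j\lambda+j\,1\{|\lambda|\le\pi/j\},\qquad j\ge2,
$$
with weights proportional to $j^{-2}$. Condition (2.2) holds.

For $j\ge n^2$, the matrix $T_n(f_j)-\mathbf{id}$ is positive semidefinite. It has trace $n$ and an eigenvalue at least $n\cos(\pi/n)\ge n-5$. Hence $\varphi_{f_j}/\varphi_0\ge\{e^5(n+1)\}^{-1/2}$, and the $f_j$ contribute at least $c'n^{-5/2}$ to $\varphi_\pi/\varphi_0$. The constants contribute $O_P(e^{-n^{1/4}})$, as is seen by splitting at $|c-1|=n^{-1/4}$.

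The posterior therefore concentrates on the $f_j$. All of these have variance $2$, and $\inf_j\Delta(f_j,1)>0$.

It is enough that the prior rarely produce such unresolvable spectra. Let $\hat f(\lambda)$ be the posterior median of $f(\lambda)$.

**Corollary 1.** *Let $f_0\in\mathcal F_+$. Suppose that for each $\varepsilon>0$ there is $c>0$ with*
$$
\pi\{f:I_n(f)>\varepsilon n\}\le e^{-cn}\quad\text{for large }n.\tag{2.3}
$$
*Then $E^\pi[\Delta(f,f_0)\mid\underline X_n]\to0$ and $\Delta(\hat f,f_0)\to0$. The convergence is in probability if $R_n=o(n)$, and almost sure under (2.2).*

*Proof.* The integral of $\varphi_f/\varphi_0$ over the set in (2.3) has expectation at most $e^{-cn}$. By Appendix C, $\varphi_\pi/\varphi_0\ge e^{-o(n)}$ in the relevant mode of convergence. So this set has vanishing posterior probability. Outside it, apply Lemma 1(b) and Theorem 2.1.

At each $\lambda$, at least half of the posterior mass has $q(f/f_0)\ge q(\hat f/f_0)$. Hence $\Delta(\hat f,f_0)\le2E^\pi[\Delta(f,f_0)\mid\underline X_n]$. ∎

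In the setting of Rousseau and Liseo (2007), condition (2.3) is automatic, so their net condition can be dropped.

**Corollary 2.** *Let the truth and the prior live on the densities $|\lambda|^{-2d}e^{h(\lambda)}$ with $|d|\le1/2-t$, for some $t>0$, and $h$ in a compact subset of $C[-\pi,\pi]$. Then the posterior is consistent for $(d,h)$ in the distance $|d-d_0|+\|h-h_0\|_\infty$. This holds in probability if $R_n=o(n)$, and almost surely under (2.2).*

*Proof.* The functions $I_n/n$ are continuous in $(d,h)$ and decrease to zero. By Dini's theorem they do so uniformly, which gives (2.3). The function $\Delta(f,f_0)$ is continuous on the compact parameter set and vanishes only at the truth. ∎

### 2.3. The FEXP prior

Write $f=|1-e^{i\lambda}|^{-2d}e^h$, with $h(\lambda)=\sum_{j\ge0}\theta_j\cos j\lambda$.

**Corollary 3.** *Let $f_0=|1-e^{i\lambda}|^{-2d_0}e^{h_0}$, with $h_0$ even and continuous. Assume that*

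1. *$|d|\le1/2-t$ under the prior, for some $t>0$;*
2. *$E^\pi\exp(s\sum_jj\theta_j^2)<\infty$ for some $s>0$;*
3. *$\pi(d_0\le d\le d_0+\varepsilon,\ \|h-h_0\|_\infty\le\varepsilon)>0$ for all $\varepsilon>0$.*

*Then $E^\pi[\Delta(f,f_0)\mid\underline X_n]\to0$ almost surely.*

*Proof.* The third assumption gives (2.2). The density $|1-e^{i\lambda}|^{-2d'}$ has partial autocorrelations $d'/(k-d')$ (Hosking, 1981). So it has $e_k\le C/(k+1)$, uniformly in $|d'|\le(1-t)/2$. Apply Lemma 1(d) with weight $\alpha=(1-2t)/(1-t)$ on the density with $d'=d/\alpha$. This gives
$$
I_n(f)\le C\log(en)+C\sum_jj\theta_j^2 ,
$$
and (2.3) follows from Markov's inequality. ∎

For example, let $d$ have a positive density on $[-1/2+t,1/2-t]$. Let $\theta_j=\tau_j\xi_j1\{j\le K\}$, where the $\xi_j$ are standard normal, $\tau_j>0$ and $\sum j\tau_j^2<\infty$. The order $K$ may have any law with unbounded support, and all these variables are independent. This untruncated prior is consistent at every $|d_0|<1/2-t$ and every continuous $h_0$.

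## 3. Rates of convergence

### 3.1. Main result

By Proposition 2.3, the usual rate $\varepsilon_n^2$ needs more than prior mass. We show that an entropy condition restores it, still without bounds on the spectral densities. Define
$$
B_n(f,g)=-\frac1n\log\int_{\mathbb R^n}\sqrt{\varphi_f\varphi_g}=-\frac1{4n}\sum_i\log\{1-q(\mu_i)\},
$$
and $B(f,g)=-\frac14\int\log\{1-q(f/g)\}$. Then $\Delta_n\le4B_n$, and $\sqrt{B_n}$ satisfies the triangle inequality (Sra, 2016). By Lemma 1(c),
$$
|B_n(f,g)-B(f,g)|\le\frac{I_n(f)+I_n(g)}{4n}\qquad\text{for all }f,g\in\mathcal F_+ .\tag{3.1}
$$
This inequality does the work of the approximations to traces of Toeplitz products used in earlier papers. It turns the hypotheses and the conclusion below into statements about spectral densities.

Write $f\prec_\varepsilon g$ if $T_n(f)\le\frac32T_n(g)$ and $B_n(f,g)\le\varepsilon^2$. The first requirement holds whenever $f\le\frac32g$. The ratio of $\log\{\mu(2-\mu)\}$ to $\log\{1-q(\mu)\}$ is bounded on $(0,3/2]$. So there is an absolute constant $C_0$ such that
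$$
f\prec_\varepsilon g\quad\Longrightarrow\quad\int_{\mathbb R^n}\frac{\varphi_f^2}{\varphi_g}=\prod_i\{\mu_i(2-\mu_i)\}^{-1/2}\le e^{C_0n\varepsilon^2}.\tag{3.2}
$$

**Theorem 3.1.** *Let $f_0\in\mathcal F$, $\varepsilon>0$ and $A\ge1$. Assume that*

*(i) $\pi\{f:f_0\prec_\varepsilon f\}\ge e^{-n\varepsilon^2}$;*

*(ii) a set $\mathcal F_n$ satisfies $\pi(\mathcal F_n^c)\le e^{-(C_0+3)n\varepsilon^2}$;*

*(iii) there are at most $e^{A^2n\varepsilon^2}$ densities $g$ such that each $f\in\mathcal F_n$ has $f\prec_{A\varepsilon}g$ for one of them.*

*Then, for an absolute constant $M$,*
$$
E_0P^\pi\big[f\notin\mathcal F_n\ \text{ or }\ B_n(f,f_0)>MA^2\varepsilon^2\mid\underline X_n\big]\le4e^{-n\varepsilon^2}.
$$

*Proof.* We use the scheme of Ghosal, Ghosh and van der Vaart (2000). Put $u=n\varepsilon^2$. Restrict the prior to the set in (i). Jensen's inequality and (3.2) give $E_0(\varphi_0/\varphi_\pi)\le e^{(C_0+1)u}$. Hence $\varphi_\pi/\varphi_0\ge e^{-(C_0+2)u}$ outside an event of probability $e^{-u}$. Off this event, $\mathcal F_n^c$ contributes at most $e^{-u}$ to the expectation.

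Choose $M$ with $(\sqrt M-1)^2=3C_0+6$, and let $b=(3C_0+6)A^2u$. Reject $f_0$ if $\varphi_g>\varphi_0$ for some $g$ in the net with $nB_n(g,f_0)\ge b$. For each such $g$, both errors of the likelihood ratio test are at most $e^{-b}$. So the level is at most $e^{A^2u-b}\le e^{-u}$.

If $f\in\mathcal F_n$ and $B_n(f,f_0)>MA^2\varepsilon^2$, its net point $g$ has $nB_n(g,f_0)\ge b$, by the triangle inequality. By Cauchy–Schwarz and (3.2), the probability of acceptance under $f$ is at most $e^{(C_0A^2u-b)/2}\le e^{-(C_0+3)u}$. These $f$ thus contribute at most $e^{-u}$. ∎

### 3.2. The ARMA prior: rates of convergence

We apply this to a prior with no memory parameter and no pole. Let
$$
f(\lambda)=\sigma^2\prod_{j=1}^K\frac{|\Theta_j(e^{i\lambda})|^2}{|\Phi_j(e^{i\lambda})|^2}.\tag{3.3}
$$
Each $\Phi_j$ and $\Theta_j$ has the form $1-a_1z-a_2z^2$. The pair $(a_1,a_2)$ is uniform on the triangle where this polynomial has no zero in the closed unit disc. The variable $\log\sigma^2$ is standard Laplace, and $\pi(K=k)\propto n^{-k}$ for $k\ge0$. All these variables are independent. Priors built on the factors of an autoregression go back to Huerta and West (1999).

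For a factor $\Phi$, let $1-\delta(\Phi)$ be the largest modulus of its inverse roots. Define
$$
\mathcal C_n(f)=(K+1)\log n+|\log\sigma^2|+\sum_{j\le K}\log\frac1{\delta(\Phi_j)\delta(\Theta_j)} .
$$

**Theorem 3.2.** *Let $f_0\in\mathcal F_+$ and $n\ge9$. Let $f_*$ be any density of the form (3.3) with $T_n(f_0)\le\frac43T_n(f_*)$, and put*
$$
\varepsilon^2=B_n(f_0,f_*)+\Delta(f_0,f_*)+\mathcal C_n(f_*)/n .
$$
*Then $E_0P^\pi[\Delta(f,f_0)>C\varepsilon^2\mid\underline X_n]\le4/n$, for an absolute constant $C$.*

*Proof.* Since $\Delta\le1$, we may assume that $\varepsilon$ is small, so that all the orders below are at most $n$. A factor satisfies $|\Phi|\ge\delta(\Phi)^2$ on the closed disc. Move the coefficients of each factor by at most $c\,\delta(\Phi)^2n^{-2}$, and $\log\sigma^2$ by at most $1/(2n)$. The factors then stay in the triangle, and $\log f$ changes by at most $1/n$.

The neighbourhood of $f_*$ so obtained has prior mass at least $e^{-C\mathcal C_n(f_*)}$. Condition (i) of Theorem 3.1 therefore holds with $\varepsilon$ replaced by a constant multiple of itself.

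The map $(a_1,a_2)\mapsto((1-t)a_1,(1-t)^2a_2)$ sends the triangle onto $\{\delta>t\}$. Hence $\pi(\delta>t)=(1-t)^3$ and $E^\pi\delta^{-1/2}\le6$. By Markov's inequality, (ii) holds for $\mathcal F_n=\{\mathcal C_n(f)\le x\}$, where $x=C_1n\varepsilon^2$ and $C_1$ is large.

For (iii), classify each factor by $i=\lfloor\log(1/\delta)\rfloor$. On $\mathcal F_n$ there are at most $e^{Cx}$ possible lists of these integers. A factor of class $i$ is located to the precision above by one of $Ce^{4i}n^4$ squares. So $\mathcal F_n$ is covered by $e^{Cx}$ cells, on each of which $\log f$ varies by at most $1/n$. One point from each cell gives the net.

Theorem 3.1 now shows that the posterior concentrates where $K\le Cn\varepsilon^2$ and $B_n(f,f_0)\le C\varepsilon^2$. The error is at most $4e^{-n\varepsilon^2}\le4/n$. On this set, $\Delta_n(f,f_*)\le4B_n(f,f_*)\le C\varepsilon^2$. Lemma 3 gives $\Delta(f,f_*)\le C\varepsilon^2$, and the triangle inequality for $\sqrt\Delta$ completes the proof. ∎

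A *Stieltjes function* is a nonzero function $s(x)=c+\int_{[0,\infty)}(x+t)^{-1}\nu(dt)$, finite for $x>0$, with $c\ge0$ and $\nu\ge0$. Examples are $x^{-d}$ for $0<d<1$, and $\log(1+1/x)$. Consider
$$
f_0(\lambda)=e^{h(\lambda)}\prod_{i=1}^Js_i\big(x_i(\lambda)\big)^{\pm1},\tag{3.4}
$$
where the $s_i$ are Stieltjes functions and the $x_i\ge0$ are nonzero cosine polynomials. We assume that the product of the factors with exponent $+1$ lies in $L^p$ for some $p>1$.

Taking $x=1-\cos\lambda$ gives long memory and antipersistence, with logarithmic corrections if desired. It also gives the aggregates of positively correlated AR(1) series of Granger (1980), with a nonparametric mixing law. Taking $x=(\cos\lambda-\cos\omega)^2$ gives a pole or a zero at $\pm\omega$.

**Corollary 4.** *Under (3.4), $E_0P^\pi[\Delta(f,f_0)>C\varepsilon_n^2\mid\underline X_n]\le4/n$ for large $n$, with $C$ depending on $f_0$. Here*

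- *$\varepsilon_n^2=(\log n/n)^{2\beta/(2\beta+1)}$ if $h$ is even, periodic and $\beta$-Hölder, for any $\beta>0$;*
- *$\varepsilon_n^2=(\log n)^3/n$ if $h$ is even, periodic and analytic.*

*Proof.* We construct $f_*$ in three steps. The second uses geometrically spaced poles, as in Newman (1964).

*Smoothing the singularities.* Let $\theta=n^{-L}$, and obtain $f_1$ from $f_0$ by replacing each $x_i$ by $x_i+\theta$. Since $s$ decreases and $xs(x)$ increases, $1\le s(x)/s(x+\theta)\le1+\theta/x$. So $|\log(f_1/f_0)|\le J\sqrt\theta$ outside the set $\{\min_ix_i<\sqrt\theta\}$, whose measure is at most $C\theta^c$. Both $f_0$ and $f_1$ are dominated by a fixed $L^p$ function. Hence
$$
\|f_0-f_1\|_1+\Delta(f_0,f_1)\le C\theta^{c'},\qquad\|T_n(f_0)-T_n(f_1)\|\le Cn\theta^{c'}.
$$
Also $f_0\ge c\prod x_i$, so $f_0\ge n^{-C}$ outside a set of measure $1/(2n)$. A polynomial $P$ of degree below $n$ has $\|P\|_\infty^2\le n\|P\|_2^2$. It follows that $T_n(f_0)\ge\frac12n^{-C}\mathbf{id}$. For $L$ large, $T_n(f_1)$ thus lies between $(1\pm1/n)T_n(f_0)$, and $\Delta(f_0,f_1)\le1/n$.

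*Rational approximation.* The function $s(x+\theta)$ is Stieltjes, with measure carried by $[\theta,\infty)$. Let $x$ range over $[0,M]$. The part $t>nM$ is constant up to relative error $1/n$. Cover $[\theta,nM]$ by $O(\log n)$ dyadic intervals, and on each of them replace the measure by its Gauss quadrature with $m$ nodes. On such an interval, $1/(x+t)$ is within relative error $C3^{-2m}$ of a polynomial in $t$ of degree $2m-1$.

Taking $m\asymp\log n$, we approximate $s(x+\theta)$ within relative error $C/n$ by $c+\sum_lw_l/(x+t_l)$. This sum has $O(\log^2n)$ terms, with $w_l>0$ and $t_l\ge\theta$. Its zeros, like its poles, are real and at most $-\theta$. For $t\ge\theta$, the complex zeros of $x_i(\lambda)+t$ are at distance at least $c\theta$ from the real axis. By the Fejér–Riesz theorem we obtain $O(\log^2n)$ factors as in (3.3), each with $\delta\ge c\theta$.

*The smooth part.* By Jackson's theorem, a cosine polynomial $P$ of degree $k$ satisfies $\|P-e^{-h}\|_\infty\le Ck^{-\beta}$. For large $k$ it is bounded above and below. By Bernstein's inequality its zeros are at distance at least $c/k$ from the real axis. Replace $e^h$ by $1/P$.

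The resulting $f_*$ has $\log\sigma^2=\int\log f_*=O(1)$ and $\mathcal C_n(f_*)\le C(k+\log^2n)\log n$. The matrix $T_n(f_*)$ lies between $\{1\pm C(k^{-\beta}+1/n)\}T_n(f_0)$. Hence $B_n(f_0,f_*)+\Delta(f_0,f_*)\le C(k^{-2\beta}+1/n)$. Take $k\asymp(n/\log n)^{1/(2\beta+1)}$. For analytic $h$ the error decreases geometrically in $k$, and $k\asymp\log n$ suffices. ∎

Up to the logarithm, the first rate is the minimax rate already for short memory (Bentkus, 1985). Rousseau, Chopin and Liseo (2012) obtain it, up to a logarithm, for one singularity at the origin, Sobolev smoothness above $1/2$ and a truncated prior. Their loss, the $L^2$ distance between logarithms, is stronger than $\Delta$.

## 4. Discussion

For a regular stationary Gaussian process, an entropy condition is never needed to learn the covariance matrix of the sample. Further conditions on the prior serve two separate purposes. A tail bound such as (2.3) controls the features of $f$ that $n$ observations cannot resolve. An entropy bound improves the squared error from $\varepsilon_n$ to $\varepsilon_n^2$.

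The boundedness of the loss matters in Theorem 2.1. In Example 2.4, for $j\ge n^2$, one eigenvalue of $T_n(f_j)$ is of order $n$, so the unbounded divergence $h_n$ stays away from zero.

We have not determined whether the logarithm in Theorem 2.1(i) can be removed, or whether that bound holds with $\tau=1$. For the memory parameter we have proved consistency only on compact classes.

## Appendix A. Lemmas 1, 2 and 3

**Lemma 1.** *Let $f,g\in\mathcal F_+$ and $S=I_n(f)+I_n(g)$.*

*(a) $0\le I_n(f+sg)\le S$ for all $s>0$.*

*(b) $\Delta(f,g)\le\frac98\Delta_n(f,g)+18S/n$.*

*(c) $|B_n(f,g)-B(f,g)|\le S/(4n)$.*

*(d) $I_n(f^\alpha g^{1-\alpha})\le\alpha I_n(f)+(1-\alpha)I_n(g)$ for $0<\alpha<1$, and $I_n(\exp\sum_j\theta_j\cos j\lambda)\le\frac14\sum_jj\theta_j^2$.*

*Proof.* (a) Twice the mutual information between $(X_{1-m},\dots,X_0)$ and $\underline X_n$ is
$$
\log\det T_m(f)+\log\det T_n(f)-\log\det T_{m+n}(f).
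$$
This tends to $I_n(f)$ as $m\to\infty$, a classical identity (Ibragimov and Rozanov, 1978). A process with density $f+sg$ is $X+\sqrt s\,Y$, where $X$ and $Y$ are independent with densities $f$ and $g$. Mutual information is additive over independent pairs, and decreases when a map is applied to each block. This gives (a).

(b) Let
$$
G(\mu)=\log\frac98-\log\frac{(\mu+1/2)(\mu+2)}{(\mu+1)^2}=-\log\{1-q(\mu)/9\},
$$
so that $q/9\le G\le q/8$. Expressing $\sum_iG(\mu_i)$ through determinants gives
$$
n\int G(f/g)-\sum_iG(\mu_i)=I_n(f+g/2)+I_n(f+2g)-2I_n(f+g)\le2S .
$$

(c) In the same way, $n(B_n-B)=\frac12I_n(f+g)-\frac14S$. Apply (a).

(d) Heine's formula writes $\det T_n(f)$ as the integral of $\prod_{i\le n}f(\lambda_i)$ against a positive measure not depending on $f$. The first claim is then Hölder's inequality. The strong Szegő theorem (Simon, 2005, Chapter 6) states that $I_n(\exp\sum\theta_j\cos j\lambda)\to\frac14\sum j\theta_j^2$ whenever this sum is finite. The second claim follows because $I_n$ increases with $n$. ∎

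**Lemma 2.** *Let $f_0\in\mathcal F_+$ and $f\in\mathcal F$, and let $F_n$ be the Fejér kernel.*

*(a) If $f_0/f$ is bounded, then $\limsup n^{-1}\log(\varphi_0/\varphi_f)\le KL_\infty(f_0;f)$ almost surely.*

*(b) If $F_n*f_0\le Cf_0$ for all $n$, then $\limsup KL_n(f_0;f)\le KL_\infty(f_0;f)$.*

*Proof.* (a) For small $s>0$ we have $(1+s)f-sf_0\ge f/2$, and
$$
E_0\Big(\frac{\varphi_0}{\varphi_f}\Big)^s=\frac{\det T_n(f)^{(1+s)/2}}{\det T_n(f_0)^{s/2}\,\det T_n\big((1+s)f-sf_0\big)^{1/2}} .
$$
By Szegő's theorem, $n^{-1}$ times the logarithm of this converges to $sKL_\infty(f_0;f)+O(s^2)$. Apply Markov's inequality and the Borel–Cantelli lemma, and let $s\to0$.

(b) Assume that $KL_\infty(f_0;f)$ is finite. Then $f_0/f$, $1/f$ and $\log f$ are integrable. Cauchy–Schwarz gives $T_n(f)^{-1}\le T_n(1/f)$. Hence
$$
n^{-1}\operatorname{tr}\{T_n(f_0)T_n(f)^{-1}\}\le\int\frac{F_n*f_0}f\longrightarrow\int\frac{f_0}f
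$$
by dominated convergence. Szegő's theorem handles the determinants. ∎

The hypothesis of (b) holds for the products of poles mentioned after Theorem 2.1, since such a function dominates a constant multiple of its maximal function.

**Lemma 3.** *If $f$ and $g$ are ARMA$(p,p)$ spectral densities, then $|\Delta_n(f,g)-\Delta(f,g)|\le Cp/n$, with $C$ absolute.*

*Proof.* We may assume $1\le p<n/2$. Let $a$ and $a'$ be the two autoregressive polynomials. For $t>0$, the number of $\mu_i>t$ is the number of positive eigenvalues of $T_n(f-tg)$.

Identify vectors with polynomials, and restrict this quadratic form to the multiples of $aa'$, a subspace of codimension at most $2p$. On the multiples by polynomials of degree below $n-2p$, the form is $T_{n-2p}(R)$. Here $R=|aa'|^2(f-tg)$ is a cosine polynomial of degree at most $2p$. This matrix is a principal submatrix of the circulant with eigenvalues $R(2\pi j/n)$, and $R$ changes sign at most $4p$ times.

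By interlacing, the number of $\mu_i>t$ is therefore $n\int1\{f/g>t\}+O(p)$, uniformly in $t$. The function $q$ has total variation $2$, and the claim follows. ∎

## Appendix B. Proof of Theorem 2.2

Constants depend on $\tau$ only. Since $\Delta_\ell\le1$ and $\kappa\ge1/n$, we may assume that $n$ is large. After rescaling the data, $\int\log f_0=0$. Put
$$
\ell=\lceil\tau n\rceil,\qquad m=\lfloor(n-\ell)/2\rfloor,\qquad N=n-m,\qquad\delta=\sqrt\kappa,\qquad L=\log^2(e/\kappa).
$$

For a finite sequence $c$, write $\hat c(\lambda)=\sum_tc_te^{it\lambda}$ and $\|c\|_f^2=\int|\hat c|^2f$. A *filter* is a real sequence $b=(b_0,\dots,b_m)$. It acts by $(b\star x)_t=\sum_jb_jx_{t-j}$ for $m<t\le n$, and it is *monic* if $b_0=1$. Under $P_0$, the innovations $\varepsilon_t$ of $\mathbf X$ are independent standard normal. For monic $b$, the variable $(b\star X)_t-\varepsilon_t$ depends only on the past, so
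$$
E_0\{(b\star X)_t-\varepsilon_t\}^2=\|b\|_{f_0}^2-1.\tag{B.1}
$$

For a matrix $Z$ with singular values $s_i$, and with $|\cdot|$ the Frobenius norm, set
$$
[Z]=\sum_i(1\wedge s_i^2)=\min\{\operatorname{rank}Z_1+|Z_2|^2:\ Z=Z_1+Z_2\}.
$$
The equality is the Eckart–Young theorem. It implies $[Z+Z']\le2[Z]+2[Z']$.

### Step 1. A statistic that concentrates

Let $W(u)=\exp\{-1/(u(1-u))\}$ on $(0,1)$, and zero elsewhere. This function is of Gevrey class 2, so its Fourier transform is $O(e^{-c\sqrt{|\xi|}})$. Define the taper $w_t=W\{(t-m)/(N+1)\}$ for $m<t\le n$. Its Euclidean norm satisfies $|w|^2\asymp n$. By Poisson summation, $|\hat w(\lambda)|\le Cne^{-c\sqrt{n|\lambda|}}$ on $[-\pi,\pi]$, and in particular $\int|\hat w|\le C$.

The even kernel $k=|\hat w|^2/|w|^2$ has integral one, and
$$
k(\lambda)\le Cne^{-c\sqrt{n|\lambda|}},\qquad k(\lambda)\ge cn\ \text{ for }|\lambda|\le\frac\pi{2n},\qquad\int e^{ij\lambda}k(\lambda)\ge c\ \text{ for }|j|<\ell.\tag{B.2}
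$$
The second bound holds because the phases in $\hat w(\lambda)$ then lie in an arc of length $\pi/2$. The third integral equals $\sum_tw_tw_{t+j}/|w|^2$. It is bounded below because $N\ge\ell+m$, and $w_t\ge c$ at distance $m/3$ or more from the ends of the window.

With $\psi(z)=|z|^2e^{-|z|^2}$, which is Lipschitz on $\mathbb C$, define
$$
J_b(\lambda)=\frac1{|w|}\sum_{t=m+1}^nw_te^{it\lambda}(b\star x)_t,\qquad S_b(x)=\int\psi(J_b).
$$
For every filter $b$, every $f\in\mathcal F$ and every $x\in\mathbb R^n$, we claim that
$$
\int|J_b|\le Cn^{-1/2}\,\|b\|_f\,\{x'T_n(f)^{-1}x\}^{1/2}.\tag{B.3}
$$
Indeed, let $\theta$ be a function with $|\theta|\le1$. Then $\int\theta J_b=|w|^{-1}\sum_{t=1}^nc_tx_t$, where
$$
\hat c(y)=\hat b(-y)\int\theta(\lambda)\hat w(\lambda+y).
$$
So $|\hat c|\le C|\hat b|$ and $\|c\|_f\le C\|b\|_f$. Cauchy–Schwarz gives (B.3).

By (B.3), $S_b$ is a Lipschitz function of $T_n(f)^{-1/2}x$, with constant $C\|b\|_f/\sqrt n$. Gaussian concentration then gives
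$$
P_f\{\pm(S_b-E_fS_b)\ge t\}\le\exp(-cnt^2/\|b\|_f^2).\tag{B.4}
$$
Only the variance of the filtered series appears here.

We next compute the mean. Let $z$ be a centred Gaussian point of the plane with principal variances $v_1,v_2$. Put $t_i=1/(1+2v_i)$ and $\bar t=(t_1+t_2)/2$. Differentiating $Ee^{-s|z|^2}=\prod_i(1+2sv_i)^{-1/2}$ at $s=1$ gives $E\psi(z)=\sqrt{t_1t_2}\,(1-\bar t)$. Hence
$$
\tfrac14-E\psi(z)=(\bar t-\tfrac12)^2+\tfrac12(1-\bar t)(\sqrt{t_1}-\sqrt{t_2})^2\ \ge\ c\,\{1\wedge(E|z|^2-1)^2\}.\tag{B.5}
$$
For the inequality, note that the middle expression vanishes on $[0,1]^2$ only at $t_1=t_2=1/2$, and has a positive definite Hessian there.

### Step 2. The test and its level

Let $a$ be the prediction error filter of order $m$ for $f_0$. Since $e_m(f_0)\le I_n(f_0)/m\le C\kappa$, we have $\|a\|_{f_0}^2\le1+C\kappa$. By (B.1), replacing $a\star X$ by $\varepsilon$ changes $E_0S_a$ by at most $C\delta$.

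For the white noise $\varepsilon$, the tapered transform has principal variances $(1\pm|r(\lambda)|)/2$. Here $r(\lambda)=\sum_tw_t^2e^{2it\lambda}/|w|^2$ satisfies $\int|r|^2\le C/n$. By (B.5), $E_0S_a\ge1/4-C\delta$. Define
$$
A=\{x:\ x'T_n(f_0)^{-1}x\le8n,\ \ S_a(x)\ge\tfrac14-C_1\delta\}.
$$
A $\chi^2_n$ variable exceeds $8n$ with probability at most $e^{-n}$. With (B.4), this gives $P_0(A^c)\le2e^{-\kappa n}$ when $C_1$ is large.

From now on, fix $f\in\mathcal F$ with $P_f(A)>e^{-\kappa n}$. We must show that $\Delta_\ell(f,f_0)\le C\delta L$.

### Step 3. Filtering out the large part of $f$

Let $\mu_i$ be the eigenvalues of $T_n(f_0)^{-1}T_n(f)$. For $s>0$, Chernoff's bound for the first constraint in $A$ gives $P_f(A)\le e^{4sn}\prod_i(1+s\mu_i)^{-1/2}$. Therefore
$$
\sum_i\log(1+s\mu_i)\le8sn+2\kappa n.\tag{B.6}
$$
Taking $s=\kappa$, we obtain
$$
\sum_{j<n}\log\sigma_j^2(f_0+\kappa f)=I_n(f_0)+\sum_i\log(1+\kappa\mu_i)\le11\kappa n .
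$$
The terms on the left are nonnegative and nonincreasing, so the term $j=m$ is at most $C\kappa$. Let $b$ be the prediction error filter of order $m$ for $f_0+\kappa f$. It satisfies $\|b\|_{f_0}^2+\kappa\|b\|_f^2\le1+C\kappa$. Since $\|b\|_{f_0}\ge1$, and using (B.1),
$$
\|b\|_f^2\le C,\qquad\|b\|_{f_0}^2-1\le C\kappa,\qquad\|b-a\|_{f_0}\le C\delta.\tag{B.7}
$$

Apply (B.3) to the filter $b-a$ and the density $f_0$. This shows that $|S_b-S_a|\le C\delta$ on $A$. Hence $P_f(S_b\ge1/4-C\delta)>e^{-\kappa n}$. By (B.4) and (B.7), this forces $E_fS_b\ge1/4-C'\delta$.

Put $g=|\hat b|^2f$, so that $\int g\le C$ and $E_f|J_b|^2=k*g$. Then (B.5) yields
$$
\int1\wedge(k*g-1)^2\le C\delta.\tag{B.8}
$$

### Step 4. From the smoothed spectrum to the Toeplitz matrix

We show that
$$
[T_\ell(g)-\mathbf{id}]\le Cn\delta L.\tag{B.9}
$$
Cut the circle into $4n$ equal arcs. Call an arc *heavy* if the integral of $g$ over it exceeds $C_2/n$. By (B.2), we can choose $C_2$ so that $k*g\ge2$ on each heavy arc. By (B.8), the heavy arcs have total measure at most $C\delta$. Write $g=g_1+g_2$, where $g_2$ is the restriction of $g$ to the heavy arcs.

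For $R\ge1$, the points within distance $R/n$ of a heavy arc have measure at most $C\delta R$. Over the remaining points, the integral of $k*g_2$ is at most $Ce^{-c\sqrt R}$. Taking $R=CL$ gives
$$
\int1\wedge(k*g_2)\le C\delta L.\tag{B.10}
$$

*The light part.* By (B.2), $k*g_1\le C$. Hence (B.8) and (B.10) imply $\int(k*g_1-1)^2\le C\delta L$. The Fourier coefficients of $k$ at lags $|j|<\ell$ are bounded below. By Parseval's identity,
$$
|T_\ell(g_1)-\mathbf{id}|^2\le\ell\sum_{|j|<\ell}\Big|\int e^{ij\lambda}(g_1-1)\Big|^2\le Cn\delta L .
$$

*The heavy part.* Let $M=D\,T_N(g_2)\,D$, where $D$ is the diagonal matrix of the $w_t$. Let $v_\lambda=N^{-1/2}(e^{it\lambda})_{m<t\le n}$. These unit vectors satisfy $N\int v_\lambda v_\lambda^*=\mathbf{id}$, and $v_\lambda^*Mv_\lambda\le C\,(k*g_2)(\pm\lambda)$. By Jensen's inequality for the concave function $1\wedge x$, and by (B.10),
$$
\operatorname{tr}(1\wedge M)\le N\int1\wedge(v_\lambda^*Mv_\lambda)\le Cn\delta L .
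$$
There are $\ell$ consecutive indices on which $w_t\ge c$. By interlacing, the $i$th largest eigenvalue of $T_\ell(g_2)$ is at most $C$ times that of $M$. So $[T_\ell(g_2)]\le Cn\delta L$, and (B.9) follows.

### Step 5. Removing the filter

Let $H$ be $\mathbb R^n$ with the norm $\|\cdot\|_{f_0}$. Let $\Gamma$ be the positive operator on $H$ that represents the form $\|\cdot\|_f^2$. Its eigenvalues are the $\mu_i$. We define two maps $U,V:\mathbb R^\ell\to H$ by their columns, indexed by $0\le j<\ell$. Put $t=m+1+j$.

- Column $j$ of $U$ is the coefficient vector of the error, under $f_0$, in predicting $X_t$ from its $j$ predecessors, scaled to unit variance.
- Column $j$ of $V$ is the coefficient vector of $(b\star X)_t$.

The map $U$ is an isometry onto the vectors supported in $(m,m+\ell]$. By stationarity, $U^*\Gamma U$ has the same eigenvalues as $T_\ell(f_0)^{-1}T_\ell(f)$. On the other hand, $V^*\Gamma V=T_\ell(g)$.

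Under $P_0$, the variable given by column $j$ of $U$ has correlation $e^{-e_j(f_0)/2}$ with $\varepsilon_t$. Its squared distance to $\varepsilon_t$ is therefore at most $e_j(f_0)$. For $V$, the corresponding squared distance is at most $C\kappa$, by (B.1) and (B.7). Thus
$$
|U-V|^2\le2I_n(f_0)+C\kappa n\le C\kappa n .
$$

By (B.6) with $s=\delta$, at most $C\delta n$ of the $\mu_i$ exceed $1/\delta$. Splitting $\Gamma$ at this level gives
$$
[\Gamma^{1/2}(U-V)]\le C\delta n+C\kappa n/\delta\le C\delta n .
$$
By (B.9) and the polar decomposition, there is an isometry $O:\mathbb R^\ell\to H$ with $[\Gamma^{1/2}V-O]\le Cn\delta L$. Consequently
$$
\Gamma^{1/2}U=O+Z_1+Z_2,\qquad\operatorname{rank}Z_1+|Z_2|^2\le Cn\delta L .
$$

By Mirsky's inequality (Bhatia, 1997), the singular values $s_i$ of $O+Z_2$ satisfy $\sum_i(s_i-1)^2\le|Z_2|^2$. Hence $\sum_iq(s_i^2)\le C|Z_2|^2$. Adding $Z_1$ changes the number of singular values above any level by at most $\operatorname{rank}Z_1$. It therefore changes this sum by at most $2\operatorname{rank}Z_1$. We conclude that $\ell\,\Delta_\ell(f,f_0)\le Cn\delta L$, as required. ∎

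## Appendix C. Proof of Theorem 2.1

Let $\ell=\lceil\tau n\rceil$. For $\kappa$ as in Theorem 2.2, let $A$ be the acceptance set of the test, and put
$$
\mathcal A_\kappa=\{f:\Delta_\ell(f,f_0)>C_\tau\sqrt\kappa\log^2(e/\kappa)\}.
$$
By Fubini's theorem,
$$
E_0\Big[1_A\int_{\mathcal A_\kappa}\frac{\varphi_f}{\varphi_0}\,d\pi(f)\Big]\le e^{-\kappa n}.\tag{C.1}
$$

(i) We may assume $r_n<1$. The negative part of $\log(\varphi_0/\varphi_\pi)$ has expectation at most $1$. Hence
$$
P_0(\varphi_\pi/\varphi_0<e^{-t})\le(R_n+1)/t\qquad\text{for all }t>0 .
$$
Taking $t=\kappa n/2$ and using (C.1), we get for $r_n\le\kappa\le1$
$$
E_0P^\pi[\mathcal A_\kappa\mid\underline X_n]\le2e^{-\kappa n}+e^{-\kappa n/2}+\frac{2(R_n+1)}{\kappa n}\le\frac{6r_n}\kappa .
$$
Apply this with $\kappa=4^jr_n$, $j\ge0$. We may take $C_\tau\ge1$, and recall that $\Delta_\ell\le1$. Then, for every $j$, the expected posterior probability that $\Delta_\ell$ exceeds $C_\tau2^j\sqrt{r_n}\log^2(e/r_n)$ is at most $6\cdot4^{-j}$. Summing over $j$ proves (i).

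(ii) Passing from size $\ell$ to size $n$ adds at most $n-\ell$ eigenvalues above any level, and at most $n-\ell$ below any level. Therefore
$$
\Delta_n\le\Delta_\ell+2(1-\tau).\tag{C.2}
$$
Since $I_n(f_0)=o(n)$ and $R_n=o(n)$, we have $r_n\to0$. Apply (i), and then let $\tau\to1$.

(iii) By Lemma 2(a), condition (2.2), Fubini's theorem and Fatou's lemma, $e^{\eta n}\varphi_\pi/\varphi_0\to\infty$ almost surely for every $\eta>0$. Given $\varepsilon$, use (C.2) to choose $\tau$, and then a fixed $\kappa$, so that $\{\Delta_n>\varepsilon\}\subset\mathcal A_\kappa$. This $\kappa$ is admissible in Theorem 2.2 for all large $n$.

By the Borel–Cantelli lemma, almost surely for large $n$, the data lie in $A$ and the integral in (C.1) is at most $e^{-\kappa n/2}$. Taking $\eta=\kappa/4$ gives $P^\pi[\Delta_n>\varepsilon\mid\underline X_n]\le e^{-\kappa n/4}$ for all large $n$. ∎
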